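\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\etal}{\emph{et al.}}
\newcommand{\dg}{^{\circ}}

\title{Short Proofs of Spanning Ratios for Yao Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Yao graph $Y_k$ joins every point of a finite planar set to a nearest point in each of $k$ cones of angle $\theta=2\pi/k$. Barba \etal\ proved that its spanning ratio is at most $1/(1-2\sin(3\theta/8))$ for odd $k\ge5$, at most $2+\sqrt3$ for $k=5$, and at most $5.8$ for $k=6$. We give a short, self-contained proof of the bound $2+\sqrt3$. It rests on one four-point lemma, which follows from the law of cosines and the sum-to-product formulas and needs neither case analysis nor calculus. The bound for odd $k$ is obtained along the way.

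The same lemma does most of the work for six cones. There it shortens the proof and also lowers the bound from $5.8$ to $1/(1-2\sin(\pi/8))<4.27$.
\end{abstract}

\section{Introduction}

Let $S$ be a finite set of points in the plane, and let $G$ be a graph on $S$ whose edges are weighted by Euclidean length. We call $G$ a \emph{$t$-spanner} if any two points $a,b\in S$ are joined in $G$ by a path of length at most $t|ab|$. The least such $t$ is the \emph{spanning ratio} of $G$. Sparse graphs with small spanning ratio are the subject of the book by Narasimhan and Smid~\cite{NS}. Among the oldest examples are the \emph{Yao graphs} $Y_k$, due to Flinchbaugh and Jones~\cite{FJ} and to Yao~\cite{Yao}, in which each point selects a nearest neighbor in each of $k$ cones of angle $\theta=2\pi/k$.

Alth\"ofer \etal~\cite{ADDJS} showed that the spanning ratio of $Y_k$ tends to $1$ as $k$ grows. For $k\ge7$, following one edge towards the destination and applying induction gives the bound $1/(1-2\sin(\theta/2))$~\cite{Bose}. Small values of $k$ are harder. The graphs $Y_2$ and $Y_3$ are not spanners for any constant~\cite{Molla}, while $Y_4$ is~\cite{Bose}, with ratio at most $54.62$~\cite{DN}. For $Y_6$, see the note of O'Rourke~\cite{OR} and the bound $17.64$ of Damian and Raudonis~\cite{DR}.

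Barba \etal~\cite{Barba} settled the last case, $k=5$. They proved the bound $1/(1-2\sin(3\theta/8))$ for odd $k\ge5$ and sharpened it to $2+\sqrt3$ for $Y_5$; the latter argument also appears in the preprint of Keng and Xia~\cite{KX}. They also reduced the bound for $Y_6$ to $5.8$. We know of no later improvement or simplification for $k=5$ or $k=6$. The first of these three proofs is short, but the other two are not. The proof for $Y_5$ distinguishes whether two edges cross, rotates them to extremal positions, and then estimates the first and second derivatives of four auxiliary functions. The proof for $Y_6$ is a nested case analysis with two further geometric lemmas, one of which relies on plots of derivatives.

In this paper we prove the bound $2+\sqrt3$ by a direct calculation. The framework is that of~\cite{Barba,KX}: to connect $a$ to $b$, take an edge $ac$, an edge $bd$, or both, and close the remaining gap by induction. The threshold angle, the asymmetry of odd cones, and the criterion for a single edge (Lemma~\ref{lem:one}) also come from those papers. That criterion describes what is called the inductive set in~\cite{Cont}. Our contribution is Lemma~\ref{lem:two}, which treats the route using both edges. Earlier proofs replace $|ac|$ and $|bd|$ by $|ab|$ and then maximize $|cd|$ over a region. We keep the two lengths. After squaring, the inequality needed for two edges is the sum of the two inequalities for one edge plus a single cross term, and that term is easy to control.

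Lemma~\ref{lem:two} does not mention cones, so it also applies to $Y_6$. There we use auxiliary edges introduced in~\cite{Barba}, but the lemma reduces their case analysis to a single configuration and gives a ratio below $4.27$. None of our proofs uses a result from the literature. We do not revisit the lower bounds of~\cite{Barba}.

We use the notation of~\cite{Barba}. For $0\le i<k$, the cone $Q_i(a)$ consists of the points whose direction from $a$, measured counterclockwise from the positive $x$-axis, lies in $[i\theta,(i+1)\theta)$. If $Q_i(a)$ contains points of $S\setminus\{a\}$, then one closest to $a$ is chosen, with ties broken arbitrarily, and is called the \emph{neighbor} of $a$ in that cone. The undirected graph $Y_k$ joins each point to its neighbors. We write $p(a,b)$ for the length of a shortest path from $a$ to $b$ in $Y_k$, or $\infty$ if there is none.

Each proof fixes an angle $\tau\in(0,\pi/3)$ and the constants
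\[
 \lambda=1-2\sin(\tau/2),\qquad t=1/\lambda,\qquad \mu=1-\lambda^2 .
\]
Since $2\cos\tau=2-(1-\lambda)^2$, we have
\begin{equation}\label{eq:tau}
 2\cos\tau=2\lambda+\mu .
\end{equation}
A \emph{critical pair} is a closest pair among those $a,b\in S$ with $p(a,b)>t|ab|$. We always scale it so that $|ab|=1$. Then $p(a,b)>t$, while $p(u,v)\le t|uv|$ for all $u,v\in S$ with $|uv|<1$. To prove that $Y_k$ is a $t$-spanner, it suffices to show that no critical pair exists.

\section{Spanning ratio of $Y_k$, for odd $k$}\label{sec:odd}

We begin with the restriction that a critical pair places on a single edge.

\begin{lemma}[One edge]\label{lem:one}
Let $a,b$ be a critical pair, let $ac$ be an edge of length $r\le1$, and let $\phi=\angle bac$. Then $|bc|>1-\lambda r$, and
\[
 A:=2(\cos\tau-\cos\phi)-\mu(1-r)>0 .
\]
In particular, $\phi>\tau$.
\end{lemma}

\begin{proof}
If $|bc|\le1-\lambda r$, then $p(a,b)\le r+t|bc|\le t$, a contradiction. So $|bc|>1-\lambda r>0$, and the law of cosines and~\eqref{eq:tau} give
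\[
 0<|bc|^2-(1-\lambda r)^2=r(\mu r+2\lambda-2\cos\phi)=rA . \qedhere
\]
\end{proof}

The parity of $k$ enters only through the next lemma.

\begin{lemma}\label{lem:cones}
Let $k\ge5$ be odd, let $\tau\ge\theta/2$, and let $a,b$ be a critical pair. Then there are edges $ac$ and $bd$ of length at most $1$ such that $c$ and $d$ lie on the same side of the line $ab$ and $\angle bac+\angle abd\le3\theta/2$.
\end{lemma}

\begin{proof}
Let $Q(a)$ be the cone of $a$ containing $b$, and $Q(b)$ the cone of $b$ containing $a$. Let $c$ and $d$ be the neighbors of $a$ and $b$ in these cones, so $|ac|,|bd|\le1$. Let $x,y\in[0,\theta)$ be the angles from the clockwise boundary of $Q(a)$ to $ab$, and from the clockwise boundary of $Q(b)$ to $ba$. As $\pi$ is an odd multiple of $\theta/2$, we have $y-x=\pm\theta/2$.

To the left of the directed line $ab$, the two cones span angles $\theta-x$ and $y$. To its right they span $x$ and $\theta-y$. So together they span $\theta/2$ on one side and $3\theta/2$ on the other. By Lemma~\ref{lem:one}, both $\angle bac$ and $\angle abd$ exceed $\theta/2$, which puts $c$ and $d$ on the wider side.
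\end{proof}

\begin{theorem}\label{thm:odd}
For odd $k\ge5$, the spanning ratio of $Y_k$ is at most $1/(1-2\sin(3\theta/8))$.
\end{theorem}

\begin{proof}
Take $\tau=3\theta/4<\pi/3$. For a critical pair, the two angles in Lemma~\ref{lem:cones} sum to at most $2\tau$, whereas each exceeds $\tau$ by Lemma~\ref{lem:one}.
\end{proof}

So far this is the argument of~\cite{Barba}, in which the sum of the two angles is bounded below by $2\tau$. We now obtain a better lower bound by using both edges in one path.

\begin{lemma}[Two edges]\label{lem:two}
Suppose that $\tau\le\pi/4$ and $\cos2\tau\le\lambda^2\le1/4$. Let $a,b$ be a critical pair, and let $ac$ and $bd$ be edges of length at most $1$, with $c$ and $d$ on the same side of the line $ab$. Then
\[
 \angle bac+\angle abd>\tau+\arccos\lambda .
\]
\end{lemma}

\begin{proof}
Write $r=|ac|$, $s=|bd|$, $\phi=\angle bac$ and $\psi=\angle abd$. By Lemma~\ref{lem:one}, we have $\phi,\psi>\tau$, and
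\[
 A=2(\cos\tau-\cos\phi)-\mu(1-r),\qquad B=2(\cos\tau-\cos\psi)-\mu(1-s)
\]
are both positive. With $a=(0,0)$, $b=(1,0)$, $c=(r\cos\phi,r\sin\phi)$ and $d=(1-s\cos\psi,s\sin\psi)$, expanding and using~\eqref{eq:tau} gives
\begin{equation}\label{eq:cd}
 |cd|^2-(1-\lambda r-\lambda s)^2=rA+sB-2rs\bigl(\lambda^2-\cos(\phi+\psi)\bigr).
\end{equation}
Suppose that $\omega:=\phi+\psi-\tau$ is at most $\arccos\lambda$, so that $\tau<\omega<\pi/2$. We show that~\eqref{eq:cd} is not positive.

The angles $\phi,\psi$ have the same sum as $\tau,\omega$ and lie between them. Hence $\cos\phi+\cos\psi\ge\cos\tau+\cos\omega$ by the sum-to-product formula, that is,
\begin{equation}\label{eq:sum}
 \bigl[A+\mu(1-s)\bigr]+\bigl[B+\mu(1-r)\bigr]\le2(\cos\tau-\cos\omega).
\end{equation}
The right side is at most $2\cos\tau-2\lambda=\mu$. Both brackets are positive, so each is at most $\mu$, which says that $A/s\le\mu$ and $B/r\le\mu$. It follows that
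\[
 \frac As=A+\frac As\,(1-s)\le A+\mu(1-s),\qquad
 \frac Br=B+\frac Br\,(1-r)\le B+\mu(1-r).
\]
Adding these and using~\eqref{eq:sum} once more, we get
\begin{align*}
 \frac As+\frac Br
 &\le 2(\cos\tau-\cos\omega)=4\sin\frac{\omega-\tau}2\,\sin\frac{\omega+\tau}2\\
 &\le 4\sin\frac{\omega-\tau}2\,\sin\frac{\omega+3\tau}2
   =2\bigl(\cos2\tau-\cos(\omega+\tau)\bigr)
 \le2\bigl(\lambda^2-\cos(\phi+\psi)\bigr),
\end{align*}
where the second inequality holds because $\omega+2\tau\le\pi$. Multiplying by $rs$ shows that~\eqref{eq:cd} is not positive. As $\lambda\le1/2$, this means $|cd|\le1-\lambda(r+s)$. But then $p(a,b)\le r+t|cd|+s\le t$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:five}
The spanning ratio of $Y_5$ is at most $2+\sqrt3$.
\end{theorem}

\begin{proof}
Choose $\tau$ so that $\lambda=2-\sqrt3$, that is, $t=2+\sqrt3$. By~\eqref{eq:tau}, $\cos\tau=\sqrt3-1$. Thus $36\dg<\tau<45\dg$ and $\cos2\tau=7-4\sqrt3=\lambda^2$, so Lemmas~\ref{lem:cones} and~\ref{lem:two} both apply. For a critical pair they give
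\[
 \tau+\arccos\lambda<3\theta/2=108\dg .
\]
This is false, since $\tau>36\dg$ and $\lambda<\cos72\dg$.
\end{proof}

\section{Spanning ratio of $Y_6$}\label{sec:six}

In this section $k=6$ and $\tau=45\dg$, so that $\lambda=0.2346\ldots$ and $t=4.26\ldots$. We have $\cos2\tau=0$ and $\lambda<\cos75\dg$. Hence Lemma~\ref{lem:two} applies, and the sum of its two angles exceeds $120\dg$.

\begin{theorem}\label{thm:six}
The spanning ratio of $Y_6$ is at most $1/(1-2\sin(\pi/8))<4.27$.
\end{theorem}

A sufficiently small counterclockwise rotation of $S$ changes neither the distances nor which cone of one point contains another. We may therefore assume that no two points lie on a line parallel to a cone boundary. We can then regard the cones as open, and apply any rotation or reflection that permutes them. Note that $w\in Q_i(v)$ if and only if $v\in Q_{i+3}(w)$, with indices taken modulo $6$.

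Suppose that $a,b$ is a critical pair. By symmetry, assume that $a$ is the origin and that $b$ has direction $\gamma\in(0\dg,30\dg]$. Let $c$ be the neighbor of $a$ in $Q_0(a)$, and let $\alpha$ be its direction. Then $|ac|\le1$, and Lemma~\ref{lem:one} gives $|\alpha-\gamma|>45\dg$. So $c$ lies above the line $ab$, and
\[
 0\dg<\gamma<15\dg,\qquad 45\dg<\alpha<60\dg .
\]

\begin{lemma}\label{lem:empty}
The triangles $Q_0(a)\cap Q_2(b)$ and $Q_5(a)\cap Q_3(b)$ contain no point of $S$.
\end{lemma}

\begin{proof}
The first triangle is equilateral, has $b$ as a vertex, and has a horizontal side of length less than $1$. If it contains a point of $S$, then $b$ has a neighbor $d$ in $Q_2(b)$ with $|bd|<1$. Both $c$ and $d$ lie above the line $ab$, and
\[
 \angle bac+\angle abd\le(60\dg-\gamma)+(60\dg+\gamma)=120\dg,
\]
contradicting Lemma~\ref{lem:two}. The half-turn that exchanges $a$ and $b$ also exchanges the two triangles, so the same argument applies to the second.
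\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:six}]
We show that $c$ has a neighbor $z$ very close to $b$.

\paragraph{The position of $c$.}
Since $c$ is above the line $ab$, it lies in one of $Q_0(b),\dots,Q_3(b)$. If $c\in Q_0(b)$, then $\angle abc>120\dg$ and $|ac|>1$, which is false. If $c\in Q_3(b)$, then $\angle acb>120\dg$, and projecting onto the line $bc$ gives $|bc|+|ac|/2\le1$, contrary to Lemma~\ref{lem:one}. Lemma~\ref{lem:empty} excludes $Q_2(b)$. Hence $c\in Q_1(b)$.

It follows that $\angle abc>60\dg>\angle bac$, so $|cb|<|ca|$. Moreover, $c$ is to the left of $b$, because $|ac|\cos\alpha<\cos\gamma$. So the direction from $b$ to $c$ lies between $90\dg$ and $120\dg$. Finally, $b\in Q_4(c)$, so $c$ has a neighbor $z$ in $Q_4(c)$, and
\[
 |cz|\le|cb|<|ca|\le1 .
\]

\paragraph{The point $z$ is above the $x$-axis.}
Otherwise $z$ is lower than both $a$ and $b$. If $z\in Q_3(a)\cup Q_4(a)$, then $\angle caz$ is obtuse and $|cz|>|ca|$. If $z\in Q_4(b)\cup Q_5(b)$, then $\angle cbz$ is obtuse and $|cz|>|cb|$. Both are impossible, so $z\in Q_5(a)\cap Q_3(b)$, contrary to Lemma~\ref{lem:empty}.

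\begin{figure}[ht]
\centering
\begin{tikzpicture}[x={(5cm,0cm)},y={(2.5cm,4.33cm)}]
 \fill[gray!15] (0.177,0.879)--(0.177,0)--(1.056,0)--cycle;
 \fill[gray!55] (0.879,0.177)--(0.879,0)--(1.056,0)--cycle;
 \draw (1.2,0)--(0,0)--(0,1.08);
 \draw (0.177,0)--(0.177,0.879)--(1.056,0);
 \draw (0.879,0)--(0.879,0.177);
 \draw[dashed] (0:4.9cm) arc (0:60:4.9cm);
 \draw[thick] (0,0)--(0.177,0.879);
 \fill (0,0) circle (1.5pt) node[left] {$a$};
 \fill (0.177,0.879) circle (1.5pt) node[above right] {$c=[u,v]$};
 \fill (0.957,0.0805) circle (1.5pt) node[right=3pt] {$b$};
 \node[above right] at (0.879,0.177) {$[v,u]$};
 \node[below] at (0.177,0) {$[u,0]$};
 \node[below] at (0.84,0) {$[v,0]$};
 \node[below] at (1.12,0) {$[u+v,0]$};
 \node at (0.46,0.28) {$T$};
\end{tikzpicture}
\caption{The triangle $T$ is shaded. Its points outside the dashed circle of radius $|ac|$ all lie in the dark corner.}
\label{fig:six}
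\end{figure}

\paragraph{The point $z$ is close to $b$.}
Write $[x,y]$ for the point $x\,(1,0)+y\,(1/2,\sqrt3/2)$, whose squared distance from $a$ is $x^2+xy+y^2$. Let $c=[u,v]$. Then $0<u<v$, and by the law of sines
\[
 u=|ac|\,\frac{\sin(60\dg-\alpha)}{\sin60\dg}<\frac{\sin15\dg}{\sin60\dg}<\frac12 .
\]
Both $b$ and $z$ lie in the part of $Q_4(c)$ above the $x$-axis. This is the open triangle $T$ with vertices $[u,v]$, $[u,0]$ and $[u+v,0]$; see Figure~\ref{fig:six}. Since $T\subset Q_0(a)$, neither $b$ nor $z$ is closer to $a$ than $c$ is.

The segment from $[v,u]$ to $[v,0]$ cuts $T$ into a trapezoid and an equilateral triangle of side $u$. The vertices $[u,v]$, $[v,u]$, $[v,0]$ and $[u,0]$ of the trapezoid are within distance $|ac|$ of $a$. As a disk is strictly convex, all other points of the trapezoid are strictly closer to $a$ than $c$ is. So $b$ and $z$ both lie in the small triangle, and $|zb|\le u<1/2$. Since $t>4$,
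\[
 p(a,b)\le|ac|+|cz|+t|zb|\le2+t/2<t ,
\]
a contradiction.
\end{proof}

\section{Conclusion}

All three bounds come from the angles made by an edge at each end of a critical pair. Each angle exceeds $\tau$, and, under the hypotheses of Lemma~\ref{lem:two}, their sum exceeds $\tau+\arccos\lambda$. Table~\ref{tab:results} lists the resulting upper bounds together with the lower bounds of~\cite{Barba} for five and six cones.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|}
\hline
$k$ & Lower bound~\cite{Barba} & Upper bound~\cite{Barba} & Upper bound proved here\\
\hline\hline
$5$ & $2.87$ & $2+\sqrt3$ & $2+\sqrt3$\\
\hline
$6$ & $2$ & $5.8$ & $1/(1-2\sin(\pi/8))<4.27$\\
\hline
odd $k\ge7$ & see~\cite{Barba} & $1/(1-2\sin(3\theta/8))$ & $1/(1-2\sin(3\theta/8))$\\
\hline
\end{tabular}
\caption{Bounds on the spanning ratio of $Y_k$.}
\label{tab:results}
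\end{table}

The exact ratios of $Y_5$ and $Y_6$ remain open. For $Y_5$, the estimates for all three routes equal $2+\sqrt3$ when $r=s=1$ and $\phi=\psi=\arccos(\sqrt3-1)$, which is the extremal configuration identified in~\cite{Barba,KX}. A smaller bound will therefore need further routes or a stronger inductive hypothesis. For $Y_6$ we chose $\tau$ for convenience and did not optimize it; the ratio is conjectured in~\cite{Barba} to be $2$.

\begin{thebibliography}{99}

\bibitem{ADDJS}
I.~Alth\"ofer, G.~Das, D.~Dobkin, D.~Joseph, and J.~Soares.
On sparse spanners of weighted graphs.
\emph{Discrete \& Computational Geometry}, 9:81--100, 1993.

\bibitem{Barba}
L.~Barba, P.~Bose, M.~Damian, R.~Fagerberg, W.~L. Keng, J.~O'Rourke, A.~van Renssen, P.~Taslakian, S.~Verdonschot, and G.~Xia.
New and improved spanning ratios for Yao graphs.
\emph{Journal of Computational Geometry}, 6(2), 2015. Corrected version: arXiv:1307.5829.

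\bibitem{Cont}
L.~Barba, P.~Bose, J.-L. De~Carufel, M.~Damian, R.~Fagerberg, A.~van Renssen, P.~Taslakian, and S.~Verdonschot.
Continuous Yao graphs. arXiv:1408.4099, 2014.

\bibitem{Bose}
P.~Bose, M.~Damian, K.~Dou\"ieb, J.~O'Rourke, B.~Seamone, M.~Smid, and S.~Wuhrer.
$\pi/2$-angle Yao graphs are spanners.
\emph{International Journal of Computational Geometry \& Applications}, 22(1), 2012. See also arXiv:1001.2913.

\bibitem{DN}
M.~Damian and N.~Nelavalli.
Improved bounds on the stretch factor of $Y_4$. arXiv:1602.05481, 2016.

\bibitem{DR}
M.~Damian and K.~Raudonis.
Yao graphs span Theta graphs.
\emph{Discrete Mathematics, Algorithms and Applications}, 4(2), 2012.

\bibitem{Molla}
N.~M. El~Molla.
\emph{Yao spanners for wireless ad hoc networks}.
Master's thesis, Villanova University, 2009.

\bibitem{FJ}
B.~E. Flinchbaugh and L.~K. Jones.
Strong connectivity in directional nearest-neighbor graphs.
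\emph{SIAM Journal on Algebraic and Discrete Methods}, 2(4):461--463, 1981.

\bibitem{KX}
W.~L. Keng and G.~Xia.
The Yao graph $Y_5$ is a spanner. arXiv:1307.5030, 2013.

\bibitem{NS}
G.~Narasimhan and M.~Smid.
\emph{Geometric Spanner Networks}. Cambridge University Press, 2007.

\bibitem{OR}
J.~O'Rourke.
The Yao graph $Y_6$ is a spanner. arXiv:1003.3713, 2010.

\bibitem{Yao}
A.~C.-C. Yao.
On constructing minimum spanning trees in $k$-dimensional spaces and related problems.
\emph{SIAM Journal on Computing}, 11(4):721--736, 1982.

\end{thebibliography}

\end{document}
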